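\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\So}{\mathcal{S}_0}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bn}{\bar\nabla}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Volume preserving flows: a short proof]{A short proof of convergence for volume preserving curvature flows in Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a cosmological spacetime and a curvature function $F$ which is $H$, $\sqrt{H_2}$ or of class $(K^*)$. Under curvature and barrier conditions, Makowski proved that the volume preserving flows by $F$ exist for all times and converge exponentially to a hypersurface of constant $F$-curvature. We give a simpler proof under the same hypotheses. The height estimate follows from the second variation of a single geodesic, one computation bounds the curvatures in all three cases, and no time regularity of the global term has to be estimated.
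\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of Makowski's long time existence and convergence theorem \cite[Theorem 1.3]{Mak} for the flow
\begin{equation}\label{flow}
\dot x=(\Phi(F)-f)\,\nu,\qquad x(0)=x_0,
\end{equation}
of spacelike hypersurfaces $M_t$ in a Lorentzian manifold $N^{n+1}$. The unit normal $\nu$ points to the past, and $F\in C^{m,\alpha}(\Gamma)$, with $m\ge2$ and $0<\alpha<1$, is a symmetric function of the principal curvatures. The map $x_0$ embeds a hypersurface $M_0$ of class $C^{m+2,\alpha}$ which is \emph{admissible}. By this we mean that it is compact, connected and spacelike, with principal curvatures in the cone $\Gamma$. The global term is
\begin{equation}\label{global}
f=f_k=\frac{\int_{M_t}H_k\,\Phi(F)\,d\mu}{\int_{M_t}H_k\,d\mu},
\end{equation}
where $H_0=1$, $H_1=H$, $H_2,\dots,H_n$ are the elementary symmetric polynomials.

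The manifold $N$ is smooth and globally hyperbolic, with a compact connected Cauchy hypersurface $\So$. We write $N=I\times\So$, with $I$ an open interval, and
\[
\bar g=e^{2\psi}\{-d\tau^2+\sigma_{ij}(\tau,x)\,dx^idx^j\},
\]
where $\tau$ increases to the future. If $F=H$, we assume
\begin{equation}\label{TCC}
\overline{\operatorname{Ric}}(V,V)\ge0\quad\text{for timelike }V.
\end{equation}
Otherwise we assume
\begin{equation}\label{sec}
\bar R(V,W,V,W)\ge0\quad\text{for timelike $V$ and spacelike $W$}.
\end{equation}
The following choices of $(F,\Gamma,\Phi)$ and $k$ are allowed.
\begin{itemize}
\item $F=H$. Either $k=0$, $\Gamma=\R^n$ and $\Phi(r)=r$; or $k=1$, $\Gamma=\{H>0\}$ and $\Phi\in C^{m,\alpha}(\R_+)$ satisfies $\Phi'>0\ge\Phi''$.
\item $F=\sigma_2=\sqrt{H_2}$ on $\Gamma=\{H>0,\ H_2>0\}$, with $0\le k\le2$ and $\Phi(r)=r$ or $\Phi(r)=-1/r$.
\item $F\in(K^*)$, homogeneous of degree one on the positive cone $\Gamma=\Gamma_+$, with $0\le k\le n$ and $\Phi=\log$.
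\end{itemize}

\begin{Definition}
A \emph{future barrier} for a number $c$ is an admissible $C^2$ hypersurface on which $F\ge c$. A \emph{past barrier} is one on which $F\le c$. A barrier is \emph{strict} if its inequality is strict everywhere.
\end{Definition}

Put $c_1=\min_{M_0}F$ and $c_2=\max_{M_0}F$.

\begin{Assumption}\label{ass}
There are a past barrier $M^-$ for $c_1$ and a future barrier $M^+$ for $c_2$. A barrier for the value $0$ is strict. If $F\ne H$, the closed region $\bar\Omega$ between the barriers carries a strictly convex function $\chi\in C^2(\bar\Omega)$, so that $\bn^2\chi\ge c\,\bar g$ for some $c>0$.
\end{Assumption}

\begin{Theorem}[Makowski]\label{main}
Under Assumption \ref{ass}, the flow \eqref{flow} has a unique solution, defined for $0\le t<\infty$, and each $M_t$ is the graph of a function $u(t)\in C^{m+2,\alpha}(\So)$. These functions converge exponentially in $C^{m+2}$. The limit is an admissible hypersurface of class $C^{m+2,\alpha}$ and a stable solution of
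\[
F=c_0,\qquad c_0=\lim_{t\to\infty}\Phi^{-1}(f_k).
\]
For smooth data the convergence is exponential in $C^\infty$.

The flow preserves the enclosed volume if $k=0$, the area if $k=1$, and the mixed volume $V_{n+1-k}$ if $k>1$ and $N$ is flat.
\end{Theorem}

We now describe the earlier work and our changes to it. The volume preserving mean curvature flow of convex hypersurfaces in Euclidean space was studied by Huisken \cite{Hui}. Nonlinear speeds were treated by McCoy \cite{McC} and by Cabezas-Rivas and Sinestrari \cite{CS}. In cosmological spacetimes the mean curvature case goes back to Ecker and Huisken \cite{EH}. The only proof of the full theorem known to us is that of \cite{Mak}, which builds on work of Gerhardt \cite{G00,G03,GCP} and Enz \cite{Enz}. We keep its sequence of estimates and its starting point, that the range of $F$ shrinks along the flow. The simplifications are the following.

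\emph{Height.} In \cite{Mak} two hypersurfaces are compared using the regularity of the Lorentzian distance function, two tubular neighbourhoods and the Riccati equation. We use only the second variation of a longest geodesic, in the manner of Frankel \cite{Fra} and of Brill and Flaherty \cite{BF}. Weighting it by the derivatives of $F$ covers all the curvature functions, and an affine factor in the variation field settles the case of equality.

\emph{Gradient and curvature.} The test functions are those of \cite{G00,G03,Enz,Mak}; see also Bartnik \cite{Bar} and Bayard \cite{Bay} for the gradient estimate. In that estimate we take the decisive negative term from the convexity of the weight. This removes the auxiliary lemmas and the variable Cauchy--Schwarz parameter of the earlier proof. The three curvature estimates and their subcases become one inequality. For $\sigma_2$ we split the indices into two groups, adapting a device of Urbas \cite{Urb} and of Sheng, Urbas and Wang \cite{SUW}.

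\emph{The global term.} We work with functions that are H\"older continuous in space and only continuous in time. Then $f$ is a parameter which spatial differentiation does not touch. As in \cite{McC,CS,Mak}, the $C^{2,\beta}$ bound comes from the elliptic equation at a fixed time. The subsequent time regularity estimates for $D^2u$ and $f$ are no longer needed. In the same spaces, one contraction gives short time existence and uniqueness. It replaces the inverse function theorem, Schauder's fixed point theorem and a separate energy argument. Contractions of this kind are standard \cite{Lun}, and related semigroup methods were applied to volume preserving flows in \cite{ES,Har}.

\emph{Convergence.} We use decay of oscillation by a Harnack inequality, as Cao \cite{Cao} did for the K\"ahler--Ricci flow. This also covers a degenerate case to which the decay argument of \cite{Mak} does not apply; see Remark \ref{degenerate}.

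No lemma of \cite{Mak} and no a priori estimate for a curvature equation is quoted. Besides standard geometry and calculus, we use three general theorems on uniformly elliptic and parabolic equations, stated in Section \ref{higher}.

\section{Notation and definitions}

Barred quantities belong to $N$, and a semicolon denotes covariant differentiation in the induced metric $g$. Our signs are those of \cite{GCP}:
\begin{gather*}
x_{;ij}=h_{ij}\nu,\qquad \nu_{;i}=h_i^lx_l,\qquad
h_{ij;l}=h_{il;j}+\bar R(\nu,x_i,x_j,x_l),\\
R_{ijkl}=-(h_{ik}h_{jl}-h_{il}h_{jk})+\bar R(x_i,x_j,x_k,x_l).
\end{gather*}
Pointwise computations are made in an orthonormal frame $e_1,\dots,e_n$ of principal directions, with principal curvatures $\kappa_1\le\dots\le\kappa_n$. The letters $C$ and $c$, and the symbol $O$, stand for positive constants and bounds that are independent of time and of the parameters $\lambda,\mu$ used below.

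A symmetric matrix is \emph{admissible} if its eigenvalues lie in $\Gamma$. We also regard $F$ as a function of such matrices. It is then again of class $C^{m,\alpha}$, and at a diagonal matrix its derivative $F^{ij}$ is diagonal with entries $F_i=\partial F/\partial\kappa_i$; see \cite[Section 2.1]{GCP}. We write
\[
G=\Phi(F),\qquad G^{ij}=\Phi'F^{ij},\qquad G_i=\Phi'F_i,
\]
and $G''(\eta,\eta)$ for the second derivative of $G$ in the direction of a symmetric matrix $\eta$.

\begin{Definition}
A positive, homogeneous, symmetric function $F\in C^{2,\alpha}(\Gamma_+)\cap C^0(\bar\Gamma_+)$ belongs to $(K^*)$ if $F_i>0$, $F=0$ on $\partial\Gamma_+$, and, for some $\epsilon_0>0$ and all symmetric $\eta$,
\begin{equation}\label{K}
(\log F)''(\eta,\eta)\le-\sum_{i,j}\frac{F_i}{F\kappa_j}\,\eta_{ij}^2,
\qquad \sum_iF_i\kappa_i^2\ge\epsilon_0FH.
\end{equation}
\end{Definition}

For $F=\sigma_2$ we have $2F^2=H^2-|h|^2$ and $\Gamma=\{H>|h|\}$, so that
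\begin{equation}\label{s2}
F_i=\frac{H-\kappa_i}{2F}>0,\qquad \sum_iF_i=\frac{(n-1)H}{2F}.
\end{equation}

\begin{Lemma}\label{alg}
In each of the three cases, $F$ and $G$ are concave, and the following hold.
\begin{itemize}
\item[(i)] For admissible matrices, $F(\eta)\le F^{ij}(\xi)\eta_{ij}$, with equality if $\xi=\eta$. In particular, $\sum_iF_i\ge F(1,\dots,1)>0$.
\item[(ii)] If $\kappa_j\le0$, then $nF_j\ge\sum_iF_i$.
\item[(iii)] For $\kappa\in\Gamma$ and every orthonormal frame $E_0,\dots,E_n$ of $N$ with $E_0$ timelike, $\sum_iF_i(\kappa)\bar R(E_0,E_i,E_0,E_i)\ge0$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $H$ is linear, and $\sigma_2$ is a Lorentzian norm on its forward cone, so both are concave. A function in $(K^*)$ has convex superlevel sets by \eqref{K}, so it is concave when its degree is one. Since $\Phi$ is increasing and concave, $G$ is concave too.

Concavity and Euler's relation give (i). Assertion (ii) is trivial for $H$, follows from \eqref{s2} for $\sigma_2$, and is vacuous on $\Gamma_+$. Assertion (iii) follows from \eqref{TCC} or \eqref{sec}.
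\end{proof}

Fix a smooth Riemannian metric on $\So$, with connection $D$. Let $|\cdot|_{l}$ and $|\cdot|_{l+\beta}$ be the norms of $C^l(\So)$ and $C^{l,\beta}(\So)$. We shall use the interpolation inequality
\begin{equation}\label{interp}
|w|_l\le C\,|w|_0^{\beta/(l+\beta)}\,|w|_{l+\beta}^{l/(l+\beta)}.
\end{equation}
For a given interval $[0,t_1]$, let $X^r$ be the Banach space of continuous functions on $[0,t_1]\times\So$ with
\[
\|w\|_r=\sup_t|w(t)|_r<\infty.
\]
By \eqref{interp}, their spatial derivatives of order less than $r$ are jointly continuous.

\section{Evolution equations}\label{evol}

An embedded, compact, connected, spacelike hypersurface is a graph $\{\tau=u(x)\}$. Indeed, its projection to $\So$ is a finite covering whose sheets are ordered by $\tau$, so there is only one sheet. The Gau\ss{} formula gives
\begin{equation}\label{graph}
h_{ij}=-\rho^{-1}D_{ij}u+\ell_{ij}(x,u,Du),\qquad
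\rho=e^{-\psi}\sqrt{1-\sigma^{ij}u_iu_j},
\end{equation}
with $\ell_{ij}$ smooth. Let $\U\subset C^2(\So)$ be the open set of functions with admissible graph. The flow \eqref{flow} is equivalent to the scalar problem
\begin{equation}\label{scalar}
u_t=P(u):=-\rho\,(G-f),\qquad u(0)=u_0,
\end{equation}
together with the ordinary differential equation $\dot x^i=(G-f)\nu^i$ on $\So$. Here
\begin{equation}\label{structure}
P(u)=\mathcal P(x,u,Du,D^2u,f[u]),\qquad
\frac{\partial\mathcal P}{\partial u_{ij}}=G^{ij}>0,
\end{equation}
and $\mathcal P$ is of class $C^{m,\alpha}$. Since $H_k>0$ on $\Gamma$, the functional $f\colon\U\to\R$ is locally Lipschitz in the $C^2$ norm, and
\begin{equation}\label{mean}
\min_{M_t}G\le f\le\max_{M_t}G.
\end{equation}

Theorem \ref{short} and Lemma \ref{boot} below depend only on this structure, and not on the a priori estimates. They provide a unique maximal solution of \eqref{scalar} on an interval $[0,t^*)$. On compact subintervals $u\in X^{m+2+\alpha}$, and hence $u_t\in X^{m+\alpha}$. This regularity justifies the computations below. It also shows that the ordinary differential equation generates a unique family of diffeomorphisms, so it suffices to study \eqref{scalar}.

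A dot denotes differentiation along the normal trajectories. The standard variation formulas \cite[Section 2.3]{GCP} read
\begin{equation}\label{var}
\begin{gathered}
\dot g_{ij}=2(G-f)h_{ij},\qquad \dot\nu=\nabla G,\\
\dot h^i_i=G_{;ii}-(G-f)\{\kappa_i^2+\bar R(\nu,e_i,\nu,e_i)\}\quad\text{(no summation)}.
\end{gathered}
\end{equation}
Put $Lw=\dot w-G^{ij}w_{;ij}$ and
\[
T=\sum_iG_i,\qquad Q=\sum_iG_i\kappa_i^2,\qquad
q=Q+\sum_iG_i\bar R(\nu,e_i,\nu,e_i).
\]
Then $q\ge Q\ge0$ by Lemma \ref{alg}\,(iii). We measure the gradient by $v=-d\tau(\nu)=e^{-2\psi}/\rho$, which satisfies
\begin{equation}\label{v}
\bn\tau=\nabla u+v\nu,\qquad |\nabla u|^2=v^2-e^{-2\psi}.
\end{equation}

\begin{Lemma}
Let $\phi$ be a $C^2$ function on a region of $N$ containing $M_t$, and let $\eta_{ij}=h_{ij;n}$. Then
\begin{align}
LG&=-q\,(G-f),\label{LG}\\
L\phi&=(G-f-\Phi'F)\,d\phi(\nu)-\sum_iG_i\bn^2\phi(e_i,e_i),\label{Lphi}\\
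v_i&=-\kappa_iu_i-\bn^2\tau(e_i,\nu),\label{vi}\\
Lv&=-qv+(\Phi'F-G+f)\bn^2\tau(\nu,\nu)\label{Lv}\\
&\quad+\sum_iG_i\bigl\{2\kappa_i\bn^2\tau(e_i,e_i)+(\bn_{e_i}\bn^2\tau)(e_i,\nu)
+\bar R(\nu,e_i,\bn\tau,e_i)\bigr\},\notag\\
Lh^n_n&=-Q\kappa_n+(\Phi'F-G+f)\kappa_n^2+G''(\eta,\eta)
+O\bigl((1+|h|)T+|G-f|\bigr).\label{Lh}
\end{align}
The constant in \eqref{Lh} depends only on bounds for $\bar R$ and $\bn\bar R$ in the frame $\nu,e_1,\dots,e_n$.
\end{Lemma}

\begin{proof}
Equation \eqref{LG} follows from \eqref{var}. Equations \eqref{Lphi} and \eqref{vi} follow from the Gau\ss{} and Weingarten formulas. Differentiating \eqref{vi} and using the Codazzi equation, we get
\begin{align*}
v_{;ii}&=\kappa_i^2v-\sum_lh_{ii;l}u_l-\bar R(\nu,e_i,\nabla u,e_i)\\
&\quad-2\kappa_i\bn^2\tau(e_i,e_i)-\kappa_i\bn^2\tau(\nu,\nu)-(\bn_{e_i}\bn^2\tau)(e_i,\nu).
\end{align*}
Together with $\dot v=-(G-f)\bn^2\tau(\nu,\nu)-\langle\nabla G,\nabla u\rangle$ and \eqref{v}, this gives \eqref{Lv}.

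The Codazzi, Ricci and Gau\ss{} equations give
\[
h_{ii;nn}-h_{nn;ii}=(\kappa_i-\kappa_n)R_{inin}+O(1+|h|)
=\kappa_i\kappa_n^2-\kappa_i^2\kappa_n+O(1+|h|).
\]
Insert this into $G_{;nn}=\sum_iG_ih_{ii;nn}+G''(\eta,\eta)$ and use \eqref{var} to obtain \eqref{Lh}.
\end{proof}

\section{Height estimates and volume preservation}

The enclosed volume is $V_{n+1}=\int_{\So}\int_0^ue^\psi\sqrt{\det\bar g_{ij}}\,d\tau\,dx$, where we take $0\in I$. For $k\ge1$, the mixed volume $V_{n+1-k}$ is a fixed multiple of $\int H_{k-1}\,d\mu$. The first two lemmas appear in \cite{Mak}; we include their short proofs.

\begin{Lemma}\label{volume}
$V_{n+1-k}$ is constant in time if $k\le1$ or if $N$ is flat.
\end{Lemma}

\begin{proof}
By \eqref{scalar}, $\frac d{dt}V_{n+1}=-\int(G-f)\,d\mu$, which vanishes for $k=0$. By \eqref{var}, the area has derivative $\int(G-f)H\,d\mu$, which vanishes for $k=1$. In a flat space $\partial H_{k-1}/\partial h_{ij}$ is divergence free \cite{Rei}. Hence \eqref{var} and the identity $\sum_i\kappa_i^2\,\partial H_{k-1}/\partial\kappa_i=HH_{k-1}-kH_k$ give
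\[
\frac d{dt}\int H_{k-1}\,d\mu=k\int(G-f)H_k\,d\mu=0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{range}
The function $\max_{M_t}G$ is nonincreasing and $\min_{M_t}G$ is nondecreasing. Consequently
\begin{equation}\label{bounds}
c_1\le F\le c_2,\qquad |G|+|f|\le C,\qquad c\le\Phi'\le C,\qquad T\ge c,\qquad H\ge-C.
\end{equation}
\end{Lemma}

\begin{proof}
At a spatial maximum of $G$ we have $\dot G\le0$, by \eqref{LG} and \eqref{mean}. So the locally Lipschitz function $\max_{M_t}G$ has nonpositive derivative almost everywhere. The minimum is treated in the same way. The bound for $T$ follows from Lemma \ref{alg}\,(i), and $H>0$ unless $F=H$.
\end{proof}

\begin{Lemma}\label{compare}
Let $A$ and $B$ be admissible $C^2$ graphs of functions $u_A$ and $u_B$. If $\min_AF\ge\max_BF$ and these two numbers are not both zero, then $u_B\le u_A$.
\end{Lemma}

\begin{proof}
Otherwise some point of $B$ lies in the timelike future of $A$. By compactness and global hyperbolicity there is then a longest future directed causal curve $\gamma\colon[0,d]\to N$ from $A$ to $B$, with $d>0$. It is a unit speed geodesic, normal to both hypersurfaces \cite[Chapters 10 and 14]{ON}. Let $h_A,F_A$ and $h_B,F_B$ be the second fundamental forms and the values of $F$ at its two ends.

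Transport a principal frame of $B$ parallel along $\gamma$, obtaining $E_1,\dots,E_n$. For $a\in\R$, let $\zeta$ be the affine function with $\zeta(0)=1$ and $\zeta(d)=a$. Vary $\gamma$ through curves from $A$ to $B$ with variation field $\zeta E_i$. Since $\gamma'=-\nu$ at both ends, the second variation formula \cite[Chapter 10]{ON} gives
\[
0\ge h_A(E_i,E_i)-a^2h_B(E_i,E_i)-\frac{(1-a)^2}{d}
+\int_0^d\zeta^2\bar R(\gamma',E_i,\gamma',E_i).
\]
Multiply by $F_i=F_i(h_B)$ and sum over $i$. By Lemma \ref{alg}\,(i) and (iii),
\[
a^2F_B-F_A+\frac{(1-a)^2}{d}\sum_iF_i\ge0\qquad\text{for all }a\in\R.
\]
As $F_A\ge F_B$, the left side vanishes at $a=1$. Its derivative $2F_B$ must then vanish there too. Thus $0=F_A\ge\min_AF\ge\max_BF\ge F_B=0$, a contradiction.
\end{proof}

\begin{Proposition}\label{height}
The hypersurfaces $M_t$ stay in the compact set $\bar\Omega$.
\end{Proposition}

\begin{proof}
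By \eqref{bounds} and Assumption \ref{ass}, Lemma \ref{compare} applies to $(A,B)=(M^+,M_t)$ and to $(A,B)=(M_t,M^-)$.
\end{proof}

\section{Gradient estimates}

By \eqref{v} and Proposition \ref{height}, we have $v\ge c$ and $|u_i|\le v$. Hence $\nu$ and the $e_i$ have length at most $Cv$ in the Riemannian metric $\bar g+2e^{2\psi}d\tau^2$. So \eqref{Lphi}--\eqref{Lv} and \eqref{bounds} yield
\begin{equation}\label{rough}
\begin{gathered}
|Lu|\le Cv^2T,\qquad |v_i+\kappa_iu_i|\le Cv^2,\\
\frac{Lv}{v}\le\sum_iG_i\bigl(-\kappa_i^2+Cv|\kappa_i|+Cv^2\bigr).
\end{gathered}
\end{equation}

\begin{Proposition}\label{gradient}
The function $v$ is uniformly bounded on $[0,t^*)$.
\end{Proposition}

\begin{proof}
Let $\varphi=e^{\lambda(\tau_0-u)}\ge1$, where $\tau_0=\max_{\bar\Omega}\tau$ and $\lambda\ge1$. Fix $t_1<t^*$. Suppose that $w=\log v+\varphi$ attains its maximum over $[0,t_1]\times\So$ at a positive time, at a point where $v^2\ge2e^{-2\psi}$. There $v_i=\lambda\varphi vu_i$, and by \eqref{rough}
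\begin{equation}\label{gradmax}
0\le Lw\le\sum_iG_i\Bigl[\frac{v_i^2}{v^2}-\kappa_i^2+Cv|\kappa_i|\Bigr]
+C\lambda\varphi v^2T-\lambda^2\varphi\sum_iG_iu_i^2.
\end{equation}

For large $\lambda$, each bracket is at most $C\lambda\varphi v^2$. Indeed, if $|\kappa_i|\ge2\lambda\varphi v$, it is nonpositive because $|v_i|/v\le\lambda\varphi v$. Otherwise we use $|v_i|/v\le|\kappa_i|+Cv$, which bounds it by $Cv|\kappa_i|+Cv^2$.

By \eqref{v}, some index $j$ has $u_j^2\ge v^2/(2n)$. From \eqref{rough} we get $|(\kappa_j+\lambda\varphi v)u_j|\le Cv^2$, so $\kappa_j\le(C-\lambda\varphi)v\le0$ for large $\lambda$. Hence $G_j\ge T/n$ by Lemma \ref{alg}\,(ii), and \eqref{gradmax} becomes
\[
0\le\Bigl(C\lambda-\frac{\lambda^2}{2n^2}\Bigr)\varphi v^2T.
\]
This is false for a fixed large $\lambda$. So the maximum is attained at $t=0$ or where $v^2<2e^{-2\psi}$. Either way $w$, and with it $v$, is bounded independently of $t_1$.
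\end{proof}

\section{Curvature estimates}

At a point where $\kappa:=\kappa_n>0$, define a set of indices by
\[
J=\begin{cases}
\emptyset,&F=H,\\
\{i:G_i\kappa^2>4Q\},&F=\sigma_2,\\
\{1,\dots,n\},&F\in(K^*).
\end{cases}
\]

\begin{Lemma}\label{third}
For every symmetric $\eta$ we have $G''(\eta,\eta)\le-\kappa^{-1}\sum_{i\in J}G_i\eta_{in}^2$.
\end{Lemma}

\begin{proof}
For $H$ this is concavity, and for $(K^*)$ it is contained in \eqref{K}. For $\sigma_2$ write $G=\Psi(H_2)$. Since $H_2$ is the sum of the principal $2\times2$ minors,
\[
H_2(h+s\eta)=H_2(h+s\operatorname{diag}\eta)-s^2\sum_{i<j}\eta_{ij}^2.
\]
Concavity of $G$ in the diagonal directions therefore gives $G''(\eta,\eta)\le-2\Psi'\sum_{i<n}\eta_{in}^2$.

Let $i\in J$. From $Q\ge G_n\kappa^2$ and $Q\ge G_i\kappa_i^2$ we get $G_n<G_i/4$ and $|\kappa_i|<\kappa/2$. Hence $i<n$ and
\[
\tfrac34G_i\le G_i-G_n=\Psi'\cdot(\kappa-\kappa_i)\le\tfrac32\Psi'\kappa,
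\]
that is, $G_i/\kappa\le2\Psi'$.
\end{proof}

\begin{Proposition}\label{curvature}
The principal curvatures stay in a compact subset of $\Gamma$.
\end{Proposition}

\begin{proof}
Since $c\le v\le C$, \eqref{rough} and \eqref{Lphi} give
\[
Lv\le-cQ+CT,\qquad L\chi\le C-cT.
\]
Let $\lambda,\mu\ge0$. If $F=H$ we shall take $\mu=0$, so that $\chi$ does not occur. Fix $t_1<t^*$ and consider a maximum point of $\kappa_ne^{\lambda v+\mu\chi}$ on $[0,t_1]\times\So$. We claim that $\kappa=\kappa_n$ is bounded there. We may assume that $t>0$ and $\kappa\ge1+\mu$. Then $|h|\le C\kappa$, because $H\ge-C$.

Extend $e_n$ to a vector field $Y$ which is carried along by the flow and satisfies $\nabla Y=0$ at the point. The quotient $h(Y,Y)/g(Y,Y)$ touches $\kappa_n$ from below. At the point, its first two spatial derivatives and its time derivative are those of the tensor component $h_n^n$. We may therefore apply the maximum principle to $w=\log h^n_n+\lambda v+\mu\chi$.

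The condition $\nabla w=0$ gives
\[
b_i:=h_{nn;i}/\kappa=-\lambda v_i-\mu\chi_i,\qquad |b_i|\le C(1+\lambda)\kappa.
\]
By the Codazzi equation, $\eta_{in}=h_{in;n}=\kappa b_i+O(1)$. Hence
\[
\kappa^{-2}\eta_{in}^2\ge b_i^2-C(1+\lambda).
\]
Now $L\log h_n^n=\kappa^{-1}Lh_n^n+\sum_iG_ib_i^2$. By \eqref{Lh}, Lemma \ref{third} and $\mu\le\kappa$, the inequality $Lw\ge0$ becomes
\begin{equation}\label{master}
(1+c\lambda)\,Q+(c\mu-C-C\lambda)\,T\le C\kappa+\sum_{i\notin J}G_ib_i^2.
\end{equation}
It remains to choose $\lambda$ and $\mu$.
\begin{itemize}
\item For $F=H$, take $\lambda=\mu=0$. Then $b_i=0$, $T\le C$ and $Q\ge c\kappa^2$, so $\kappa\le C$.
\item For $F=\sigma_2$, we have $T\ge c\kappa$ by \eqref{s2}. Take $\lambda=0$ and $\mu$ so large that the term with $T$ exceeds $C\kappa$. By the definition of $J$, what remains is $Q\le C\mu^2\kappa^{-2}Q$. So $\kappa\le C\mu$.
\item For $F\in(K^*)$, the sum is empty and $Q\ge\epsilon_0\kappa$ by \eqref{K}. Taking first $\lambda$ and then $\mu$ large makes \eqref{master} impossible.
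\end{itemize}
This proves the claim. Thus $\kappa_n\le C$ everywhere, and $|h|\le C$ since $H\ge-C$. If $\Gamma\ne\R^n$, then $F$ vanishes on $\partial\Gamma$, and $F\ge c_1>0$ keeps the curvatures away from $\partial\Gamma$.
\end{proof}

\section{Higher order estimates}\label{higher}

We first state the three general results that we need.

\begin{Theorem}[Schauder estimates in the space variables]\label{schauder}
Let $0<\beta<1$ and $z_0\in C^{2,\beta}(\So)$. Let $a^{ij},r\in X^\beta$ on $[0,t_1]$, with $(a^{ij})$ uniformly positive definite. Then the problem $z_t=a^{ij}D_{ij}z+r$, $z(0)=z_0$, has a unique classical solution, and
\[
\|z\|_{2+\beta}\le C\bigl(|z_0|_{2+\beta}+\|r\|_\beta+\|z\|_0\bigr),\qquad
\|z\|_0\le|z_0|_0+t_1\|r\|_0.
\]
The constant depends on $\So$, $\beta$, $\|a\|_\beta$ and the ellipticity, but not on $t_1$.
\end{Theorem}

This estimate goes back to Brandt \cite{Bra}. For the Cauchy problem in $\R^n$ see \cite[Theorem 2.8 and Remark 2.9]{KP}; it is transferred to $\So$ by the usual partition of unity.

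\begin{Theorem}[Krylov--Safonov]\label{KS}
Let $\mathcal L=\partial_t-a^{ij}D_{ij}+b^iD_i+b$ be uniformly parabolic on $[0,3s]\times\So$, with bounded coefficients. There are $\beta,\theta\in(0,1)$ and $C$, depending only on $\So$, $s$, the ellipticity and the coefficient bounds, with the following properties for every $w$ that is $C^2$ in space and $C^1$ in time.
\begin{itemize}
\item[(i)] $|w(3s)|_\beta\le C(\|w\|_0+\|\mathcal Lw\|_0)$.
\item[(ii)] If $w\ge0$, $\mathcal Lw\ge0$, and $w\ge1$ on at least half of $[s,2s]\times\So$ in measure, then $w(3s)\ge\theta$ on $\So$.
\end{itemize}
\end{Theorem}

These are the H\"older estimate and the weak Harnack inequality of \cite{KS} and \cite[Chapter VII]{Lie}, applied along finite chains of charts of the compact connected manifold $\So$.

\begin{Theorem}[Safonov \cite{Saf}, Caffarelli {\cite[Chapter 8]{CC}}]\label{bellman}
Let $u\in C^2(B_1)$ solve $\sup_\xi\{a_\xi^{ij}(x)u_{ij}+b_\xi(x)\}=0$ in the unit ball of $\R^n$. Suppose that the $a_\xi$ are uniformly elliptic and that $a_\xi,b_\xi$ are uniformly bounded in $C^{0,\beta}$. Then $u$ is bounded in $C^{2,\beta'}(B_{1/2})$ for some $\beta'>0$. The exponent and the bound depend only on these data and on $\sup|u|$.
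\end{Theorem}

The next lemma uses only \eqref{structure} and Theorem \ref{schauder}.

\begin{Lemma}\label{boot}
Let $u\in X^{2+\beta}$, $0<\beta\le\alpha$, solve \eqref{scalar} on $[0,t_1]$, with $u_0\in C^{m+2,\alpha}$. Then $u\in X^{m+2+\alpha}$. Its norm is bounded independently of $t_1$, in terms of $\beta$, $\|u\|_{2+\beta}$, $|u_0|_{m+2+\alpha}$ and a compact subset of $\U$ containing all $u(t)$.
\end{Lemma}

\begin{proof}
Suppose that $u$ is bounded in $X^{l+2+\beta}$, where $0\le l\le m-1$. Differentiate \eqref{scalar} along $l$ smooth vector fields on $\So$, and then take a difference quotient along the flow of one more. These operations do not act on $f$, which is a bounded continuous function of $t$ alone. The resulting difference quotient $z$ thus solves a uniformly parabolic equation
\[
z_t=a^{ij}D_{ij}z+r,
\]
in which $a$ and $r$ involve derivatives of $u$ of order at most $l+2$ and of $\mathcal P$ of order at most $l+1\le m$.

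Both $a$ and $r$ are bounded in $X^\beta$, uniformly for small steps. For $l=0$ this holds because the first derivatives of $\mathcal P$ are Lipschitz. For $l\ge1$ it holds because the arguments of $\mathcal P$ are Lipschitz in $x$. Theorem \ref{schauder} bounds $z$ in $X^{2+\beta}$, and hence $u$ in $X^{l+3+\beta}$. After the step $l=0$ we may start again with $\beta=\alpha$, and induction on $l$ finishes the proof.
\end{proof}

\begin{Proposition}\label{long}
We have $t^*=\infty$. The functions $u(t)$ stay in a compact subset of $\U$, and $|u(t)|_{m+2+\alpha}\le C$.
\end{Proposition}

\begin{proof}
By \eqref{graph} and Propositions \ref{height}, \ref{gradient} and \ref{curvature}, we have $|u(t)|_2\le C$ and $\rho\ge c$. In the graph coordinates, $L+q$ is therefore uniformly parabolic with bounded coefficients. Fix $s>0$ with $3s<t^*$. Since $(L+q)G=qf$ is bounded, Theorem \ref{KS}\,(i) gives $|G(t)|_\beta\le C$ for $t\ge3s$.

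Fix such a time and a chart, and put $\hat h=g^{-1/2}hg^{-1/2}$. This matrix stays in a fixed compact set $\mathcal K$ of admissible matrices. By Lemma \ref{alg}\,(i),
\[
\max_{\xi\in\mathcal K}\bigl\{\Phi^{-1}(G(t,x))-F^{ij}(\xi)\hat h_{ij}\bigr\}=0.
\]
Substitute \eqref{graph}, and regard $g$, $\rho$ and the lower order terms as given Lipschitz functions of $x$. We obtain an equation for $u(t)$ to which Theorem \ref{bellman} applies. Hence $|u(t)|_{2+\beta'}\le C$ for some $\beta'\in(0,\alpha]$. Such a bound is already known on $[0,3s]$.

It follows that $u(t)$ stays in a compact subset of $\U$, and Lemma \ref{boot} gives the asserted bound. By Theorem \ref{short}, the solution can be continued from any $t<t^*$ for a fixed length of time. So $t^*=\infty$.
\end{proof}

\section{Convergence}

\begin{Lemma}\label{decay}
There is $\delta>0$ such that $\omega(t):=\max_{M_t}G-\min_{M_t}G\le Ce^{-\delta t}$.
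\end{Lemma}

\begin{proof}
Fix $t_0$, and let $G^+$ and $G^-$ be the maximum and the minimum of $G$ at that time. For $t\ge t_0$ the functions $G^+-G$ and $G-G^-$ are nonnegative by Lemma \ref{range}. By \eqref{LG} and \eqref{mean},
\[
(L+q)(G^+-G)=q(G^+-f)\ge0,\qquad (L+q)(G-G^-)=q(f-G^-)\ge0.
\]
Their sum is $\omega(t_0)$, so one of them is at least $\omega(t_0)/2$ on half of $[t_0+1,t_0+2]\times\So$. By Theorem \ref{KS}\,(ii), that function is at least $\theta\omega(t_0)/2$ at time $t_0+3$. Hence $\omega(t_0+3)\le(1-\theta/2)\,\omega(t_0)$, with $\theta$ independent of $t_0$.
\end{proof}

\begin{Corollary}\label{limit}
The functions $u(t)$ converge exponentially in $C^{m+2}$ to some $u_\infty\in\U\cap C^{m+2,\alpha}$. On its graph, $F=c_0=\lim\Phi^{-1}(f)$. For smooth data the convergence is exponential in every $C^l$.
\end{Corollary}

\begin{proof}
By \eqref{scalar} and \eqref{mean}, $|u_t|\le C\omega$. So $u(t)$ has a uniform limit $u_\infty$, and $|u(t)-u_\infty|_0\le Ce^{-\delta t}$. Proposition \ref{long} shows that $u_\infty\in\U\cap C^{m+2,\alpha}$, and \eqref{interp} gives exponential convergence in $C^{m+2}$. By Lemmas \ref{range} and \ref{decay}, the maximum and the minimum of $G$ have a common limit, which is also the limit of $f$. For smooth data the argument applies with every $m$.
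\end{proof}

\begin{Remark}\label{degenerate}
The decay in \cite[Lemma 8.2]{Mak} is derived from a positive lower bound for $q$. Such a bound can fail if $F=H$ and $c_1\le0\le c_2$. For example, the metric $-d\tau^2+(1-\tau^4)^2|dx|^2$ on $(-1,1)\times\mathbb T^n$ satisfies \eqref{TCC}. The mean curvature of its slices increases strictly from $-\infty$ to $\infty$, so barriers exist and the slices are the only graphs of constant mean curvature. A flow with $k=0$ and $V_{n+1}=0$ therefore tends to $\{\tau=0\}$, where $q=0$. Lemma \ref{decay} needs only $q\ge0$.
\end{Remark}

\section{Stability}

\begin{Definition}
An admissible solution $M$ of $F=c_0$ is \emph{stable} if, for all $w\in C^2(M)$,
\[
\int_MF^{ij}w_iw_j\,d\mu+\int_M\sum_iF_i\{\kappa_i^2+\bar R(\nu,e_i,\nu,e_i)\}\,w^2\,d\mu\ge0.
\]
It is \emph{strictly stable} if equality holds only for $w=0$.
\end{Definition}

\begin{Proposition}\label{stable}
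The graph of $u_\infty$ is stable. It is strictly stable if $c_0\ne0$.
\end{Proposition}

\begin{proof}
Both integrands are nonnegative, by $F_i>0$ and Lemma \ref{alg}\,(iii). If $c_0\neq0$, then $h$ vanishes nowhere, so $\sum_iF_i\kappa_i^2>0$.
\end{proof}

\section{Short time existence}

It remains to prove the local result used in Section \ref{evol} and in Proposition \ref{long}. The point is that $f$ is Lipschitz in the $C^2$ norm, which is of lower order in $X^{2+\alpha}$.

\begin{Theorem}\label{short}
For $u_0\in\U\cap C^{2,\alpha}$, problem \eqref{scalar} has a solution in $X^{2+\alpha}$ on some interval $[0,\epsilon]$. The number $\epsilon>0$ depends only on a bound for $|u_0|_{2+\alpha}$ and on a compact subset of $\U$ containing $u_0$. Two solutions of this class with the same initial value agree as long as both exist.
\end{Theorem}

\begin{proof}
For $\epsilon\le1$, let $Z$ be the Banach space of those $w\in X^{2+\alpha}$ on $[0,\epsilon]$ for which $w(0)=0$ and $w_t$ is continuous. Its norm is $\|w\|_Z=\|w\|_{2+\alpha}+\|w_t\|_0$. Since $\|w\|_0\le\epsilon\|w\|_Z$, inequality \eqref{interp} gives
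\begin{equation}\label{small}
\|w\|_2\le C\epsilon^\vartheta\|w\|_Z,\qquad\vartheta=\frac{\alpha}{2+\alpha}.
\end{equation}
Let $a^{ij}$ be the coefficients $G^{ij}$ evaluated at $u_0$, and put $\mathcal N(w)=P(u_0+w)-a^{ij}D_{ij}w$. By Theorem \ref{schauder}, the equation $z_t-a^{ij}D_{ij}z=r$ has a solution operator $\Lambda\colon X^\alpha\to Z$, of norm at most $C_0$ for all $\epsilon\le1$. The function $u_0+w$ solves \eqref{scalar} exactly when $w=\Lambda\mathcal N(w)$.

Fix $K>2C_0|P(u_0)|_\alpha$. Let $w,\tilde w$ lie in the closed ball of radius $K$ in $Z$, and put $z=w-\tilde w$. For small $\epsilon$, by \eqref{small}, the functions $u_0+w(t)$ and $u_0+\tilde w(t)$ lie in a small $C^2$ ball about $u_0$ inside $\U$. Integrating the derivative of $\mathcal P$ along a segment, we find
\[
\mathcal N(w)-\mathcal N(\tilde w)=(\tilde a^{ij}-a^{ij})D_{ij}z+b^iD_iz+bz
+\tilde b\,\bigl(f[u_0+w]-f[u_0+\tilde w]\bigr).
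\]
All coefficients are bounded in $X^\alpha$ by a constant $C_K$, and $\|\tilde a-a\|_0\le C_K\epsilon^\vartheta$. The last difference is constant in space and has size at most $C\|z\|_2$. Hence
\[
\|\mathcal N(w)-\mathcal N(\tilde w)\|_\alpha
\le C_K\bigl(\epsilon^\vartheta\|z\|_{2+\alpha}+\|z\|_2\bigr)
\le C_K\epsilon^\vartheta\|z\|_Z.
\]
For small $\epsilon$, the map $\Lambda\mathcal N$ thus has Lipschitz constant at most $1/2$ on the ball. As $\|\Lambda\mathcal N(0)\|_Z\le K/2$, it maps the ball into itself and has exactly one fixed point there. All constants depend only on the stated data.

Any two solutions lie in such a ball if $K$ is large, so they agree for a short time. Restarting at the last time up to which they agree shows that they coincide.
\end{proof}

Together with Lemma \ref{volume}, Proposition \ref{long}, Corollary \ref{limit} and Proposition \ref{stable}, this proves Theorem \ref{main}.

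\begin{thebibliography}{99}

\bibitem{Bar} R. Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

\bibitem{Bay} P. Bayard, \emph{Dirichlet problem for space-like hypersurfaces with prescribed scalar curvature in $\R^{n,1}$}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 1--30.

\bibitem{Bra} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 254--262.

\bibitem{BF} D. Brill and F. Flaherty, \emph{Isolated maximal surfaces in spacetime}, Comm. Math. Phys. \textbf{50} (1976), 157--165.

\bibitem{CS} E. Cabezas-Rivas and C. Sinestrari, \emph{Volume-preserving flow by powers of the $m$th mean curvature}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 441--469.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

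\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes}, Comm. Math. Phys. \textbf{135} (1991), 595--613.

\bibitem{Enz} C. Enz, \emph{The scalar curvature flow in Lorentzian manifolds}, arXiv:0708.2549.

\bibitem{ES} J. Escher and G. Simonett, \emph{The volume preserving mean curvature flow near spheres}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2789--2796.

\bibitem{Fra} T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem{G00} C. Gerhardt, \emph{Hypersurfaces of prescribed curvature in Lorentzian manifolds}, Indiana Univ. Math. J. \textbf{49} (2000), 1125--1153.

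\bibitem{G03} C. Gerhardt, \emph{Hypersurfaces of prescribed scalar curvature in Lorentzian manifolds}, J. Reine Angew. Math. \textbf{554} (2003), 157--199.

\bibitem{GCP} C. Gerhardt, \emph{Curvature problems}, International Press, 2006.

\bibitem{Har} D. Hartley, \emph{Motion by mixed volume preserving curvature functions near spheres}, arXiv:1210.7534.

\bibitem{Hui} G. Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. \textbf{382} (1987), 35--48.

\bibitem{KP} N. V. Krylov and E. Priola, \emph{Elliptic and parabolic second-order PDEs with growing coefficients}, Comm. Partial Differential Equations \textbf{35} (2010), 1--22; numbering as in arXiv:0806.3100.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

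\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Lun} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{Mak} M. Makowski, \emph{Volume preserving curvature flows in Lorentzian manifolds}, arXiv:1104.2213 (2011).

\bibitem{McC} J. McCoy, \emph{Mixed volume preserving curvature flows}, Calc. Var. Partial Differential Equations \textbf{24} (2005), 131--154.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{Rei} R. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Saf} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{52} (1988), 1272--1287.

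\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. \textbf{123} (2004), 235--264.

\bibitem{Urb} J. Urbas, \emph{The Dirichlet problem for the equation of prescribed scalar curvature in Minkowski space}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 307--316.

\end{thebibliography}

\end{document}
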